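\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Chaos without a Threshold and Unlimited Multi-stability\\ in the Relativistic Forced Harmonic Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the sinusoidally driven relativistic harmonic oscillator is chaotic for every nonzero forcing amplitude, every driving frequency and every finite speed of light. Each sufficiently high odd resonance carries a Smale horseshoe, although these resonances do not overlap. With a small damping $b$, we find the threshold up to which each such resonance supports a symmetric periodic attractor, and show that the number of coexisting attractors grows at least like $b^{-1/3}$, with an explicit constant. The proofs use no numerical computation.
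\end{abstract}

\section{Introduction}

Special relativity makes a particle on a linear spring into a nonlinear system, and this oscillator has been realized with cold atoms \cite{Fujiwara}. Kim and Lee found that under sinusoidal driving it shows resonance overlap and chaos \cite{KimLee}. Gomes and Ambika followed it numerically while lowering the speed of light $c$ \cite{GA}. They observed frequency locked and quasiperiodic states, chaotic regions at small $c$, and four coexisting attractors under weak damping. Rigorous work on the driven oscillator has established the existence of periodic solutions and, in some parameter ranges, their stability \cite{NR,WLQ,LM}. Invariant tori and boundedness are known for closely related equations with a bounded restoring force \cite{Wang,NS,MSV}. Obstructions to integrability are known for autonomous relativistic systems with several degrees of freedom \cite{PSM}.

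To our knowledge, chaos in the driven oscillator has not been proved for any parameter value, and the numerical work leaves open whether it needs a minimum forcing or a sufficiently small $c$. Our main result, Theorem~\ref{th:chaos}, is that the system has infinitely many horseshoes for \emph{all} parameter values with nonzero forcing. We first derive a map between successive turning points. We then use it to locate the locked and quasiperiodic states, to prove chaos, and to show that arbitrarily many attractors coexist when the damping is small (Theorem~\ref{th:multi}).

Near a high resonance this map is close to the identity. The splitting of separatrices for such maps is exponentially small \cite{FS}, so no finite order of perturbation theory detects it. We follow Lazutkin's idea of continuing a separatrix towards a complex singularity, where a parameter-free equation appears \cite{Laz,Gel}; see \cite{BGM} for recent work on generalized standard maps. Positivity arguments for such equations go back to Suris \cite{Suris} and to Gelfreich and Sauzin \cite{GS}. Our map is given only implicitly and its kick depends on both variables. We therefore give a direct proof, in which a compactness argument replaces an asymptotic formula for the splitting.

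\section{The Forced Oscillator and its Turning Points}

With unit rest mass, the equations of motion studied in \cite{GA} are
\begin{equation}\label{eq:phys}
\frac{dx}{dt}=\frac{p}{\sqrt{1+p^2/c^2}},\qquad \frac{dp}{dt}=-kx-bp-F\cos\omega t ,
\end{equation}
where $c,k,\omega>0$, $b\ge0$ and $F\ne0$. A shift of time makes $F>0$. We rename $\omega t$ as $t$ and put
\[
x=\frac{c}{\omega}X,\qquad p=\frac{kc}{\omega^2}P,\qquad A=\frac{F\omega}{kc},\qquad \mu=\frac{\omega^2}{k},\qquad \beta=\frac b\omega .
\]
Then $\dot X=\phi(P)$ and $\dot P=-X-\beta P-A\cos t$, or equivalently
\begin{equation}\label{eq:P}
\ddot P+\beta\dot P+\phi(P)=A\sin t,\qquad \phi(P)=\frac{P}{\sqrt{P^2+\mu^2}} .
\end{equation}
Throughout, $A>0$ and $\mu>0$ are arbitrary and fixed. The constants $C$, and those implied by $O(\cdot)$, depend only on them.

Equation \eqref{eq:P} has the symmetry $P(t)\mapsto-P(t+\pi)$. For $\beta=0$ it also has the time reversals
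\begin{equation}\label{eq:rev}
P(t)\mapsto -P(2j\pi-t),\qquad X(t)\mapsto X(2j\pi-t),\qquad j\in\mathbb Z .
\end{equation}

A \emph{turning point} is a time $t_*$ with $P(t_*)=0$. Its amplitude is $v=|X(t_*)|$. Its phase, taken modulo $2\pi$, is $\theta=t_*$ at a left turning point ($X<0$) and $\theta=t_*-\pi$ at a right one. By the first symmetry, a single map $M$ takes $(\theta,v)$ to the values at the next turning point. The map $M^2$ is the Poincar\'e map of the flow in $(X,P,t\bmod2\pi)$ on the section of left turning points. A similar map is used in \cite{MSV} for a discontinuous oscillator.

For $\beta=0$ the Hamiltonian is $\sqrt{P^2+\mu^2}+X^2/2+AX\cos t$. At a turning point it equals $\mu+E$, with $E=v^2/2-Av\cos\theta$. By the Poincar\'e--Cartan invariant, $M$ preserves $\oint E\,d\theta$ along closed curves on the cylinder. So at large $v$ it preserves the area $dE\wedge d\theta$, and every closed curve around the cylinder meets its image.

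\section{Natural Frequency at Large Amplitude}

We first study one swing, from a left turning point at time $\theta$ to a right turning point at time $\theta+T$. Its initial and final amplitudes are
\[
v^-=\dot P(\theta)+A\cos\theta,\qquad v^+=-\dot P(\theta+T)-A\cos(\theta+T).
\]
The proof of chaos needs these functions at complex phases, with $|\im\theta|$ almost as large as $\log|T|$. We write $J=J(\theta)=e^{|\im\theta|}$.

\begin{lemma}\label{le:swing}
There are $T_0,\delta>0$ with the following property. If
\[
\re T>T_0,\qquad|\im T|<3,\qquad J<\delta|T|,\qquad 0\le\beta|T|^3<100A,
\]
then \eqref{eq:P} has a solution on the segment from $\theta$ to $\theta+T$ that vanishes at both ends. For real $\theta,T$ it is positive in between. Its amplitudes are holomorphic in $(\theta,T)$ and $2\pi$-periodic in $\theta$, and
\begin{equation}\label{eq:v}
v^\mp=\frac T2-\rho(T)\pm\left[A\,\frac{\sin(\theta+T)-\sin\theta}{T}+\frac{\beta T^2}{12}\right]+O\Big(\frac J{|T|^2}\Big),
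\end{equation}
where $\rho$ is holomorphic and $\rho(T)=O(1/|T|)$.
\end{lemma}

\begin{proof}
Let $\psi=1-\phi$. It is holomorphic on the sector $|\arg P|\le\pi/4$, where $|\psi|+|P\psi'|\le C/(1+|P|^2)$. Put $t=\theta+rT$ with $0\le r\le1$. The boundary value problem is equivalent to
\begin{equation}\label{eq:int}
P(r)=\frac{T^2}2r(1-r)+A\ell(r)-T^2\!\int_0^1\!\Gamma(r,r')\psi(P(r'))\,dr'
-\beta T\Big[(1-r)\!\int_0^r\!P-r\!\int_r^1\!P\Big],
\end{equation}
where
\[
\ell(r)=(1-r)\sin\theta+r\sin(\theta+T)-\sin(\theta+rT),\qquad
\Gamma=\min(r,r')\,(1-\max(r,r')).
\]
We have $0\le\Gamma\le r(1-r)$. Since $\ell$ vanishes at both ends and $|\ell'|\le CJ|T|$, we also have $|\ell|\le CJ|T|\,r(1-r)$.

Write $P=\frac12T^2r(1-r)(1+q(r))$, with $q$ continuous on $(0,1)$ and $\|q\|_\infty\le\frac12$. For large $T_0$, the values of $P$ lie in the sector and $|P|\ge\frac14|T|^2r(1-r)$. Hence
\[
\int_0^1\big(|\psi(P)|+|P\psi'(P)|\big)\,dr\le C|T|^{-2}.
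\]
So $q\mapsto\psi(P)$, as a map from this ball to $L^1(0,1)$, has size and Lipschitz constant $O(|T|^{-2})$.

Dividing \eqref{eq:int} by $\frac12T^2r(1-r)$ gives a fixed point equation for $q$. The term containing $\ell$ is $O(J/|T|)$ and does not depend on $q$. The last two terms have size and Lipschitz constant $O(|T|^{-2})$. For small $\delta$ and large $T_0$ this is a contraction of the ball, and its fixed point satisfies $q=O(J/|T|)$. The iteration converges uniformly, which gives holomorphic dependence. Uniqueness gives periodicity in $\theta$ and reality for real data.

Differentiating \eqref{eq:int} at $r=0$ and $r=1$ gives
\[
v^\mp=\frac T2-T\int_0^1r_\mp\,\psi(P)\,dr\pm\Big[A\,\frac{\sin(\theta+T)-\sin\theta}T+\beta\int_0^1P\,dr\Big],
\]
with $r_-=1-r$ and $r_+=r$. Setting $q=0$ in the two integral terms changes them by $O(J/|T|^2)$. For both signs the first term then becomes $\rho(T)=T\int_0^1r\,\psi(\frac12T^2r(1-r))\,dr$, and the second becomes $\beta T^2/12$.
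\end{proof}

For real data, Cauchy's estimates give $\partial_Tv^\pm=\frac12+O(1/T)$ and $\partial_\theta v^\pm=O(1/T)$. So for $\beta=0$ every turning point of large amplitude begins one of these swings, with $T=2v+O(1/v)$. In the original units, the natural frequency $\pi\omega/T$ at amplitude $x_{\max}$ is
\[
\frac{\pi c}{2x_{\max}}\big(1+O(v^{-2})\big),\qquad v=\frac{\omega x_{\max}}c .
\]

The same estimates allow us to label a turning point by its phase $\theta$ and the duration $T$ of the preceding swing, through $v=v^+(\theta-T+\pi,T)$.

\begin{lemma}\label{le:map}
In these coordinates,
\[
M(\theta,T)=(\theta+T+K-\pi,\;T+K).
\]
For some $\delta_1>0$, the function $K(\theta,T)$ is holomorphic when $\re T$ is large, $|\im T|<1$, $J<\delta_1|T|$ and $0\le\beta|T|^3<50A$. There $K=O(J/|T|)$, $|K|<1$, and
\begin{equation}\label{eq:K}
K=\frac{2A}T\big[2\sin\theta-\sin(\theta+T+K)-\sin(\theta-T)\big]-\frac{\beta T^2}3+O\Big(\frac J{|T|^2}\Big).
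\end{equation}
\end{lemma}

\begin{proof}
Consecutive swings of durations $T$ and $T+K$ join to form a solution when
\[
2v^-(\theta,T+K)-2v^+(\theta-T+\pi,T)=0 .
\]
For $|K|\le1$ the left side is $K+O(J/|T|)$. By Rouch\'e's theorem it has exactly one root in this disc. The root is simple, hence holomorphic in $(\theta,T)$, and it is $O(J/|T|)$. Cauchy's estimate gives $\rho(T+K)-\rho(T)=O(|K|/|T|)$. Substituting \eqref{eq:v} now gives \eqref{eq:K}.
\end{proof}

We record the Jacobian, with subscripts denoting derivatives:
\begin{equation}\label{eq:DM}
DM=\begin{pmatrix}1+K_\theta&1+K_T\\K_\theta&1+K_T\end{pmatrix},\qquad
\det DM=1+K_T,\qquad \tr DM=1+\det DM+K_\theta .
\end{equation}

\section{Locked and Quasiperiodic States at Large Amplitude}

A \emph{locked state of ratio $N$} is a periodic solution that makes one oscillation, with two turning points, in $N$ periods of the drive. The next theorem describes the regular motion around the chaotic sets. Part (b) is of the same kind as the results in \cite{Wang,MSV} and is included for completeness.

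\begin{theorem}\label{th:regular}
Let $b=0$.

(a) For every large integer $N$, the points $(\theta,T)=(0,N\pi)$ and $(\pi,N\pi)$ give locked states of ratio $N$. For odd $N$ the first is hyperbolic and the second is elliptic, and their monodromy matrices have traces $2\pm32A/(\pi N)+O(N^{-2})$. For even $N$ the traces are $2+O(N^{-2})$.

(b) Fix $\gamma>0$. Suppose that $|q\sigma-n|\ge\gamma q^{-2}$ for all integers $q\ge1$ and $n$. If $\sigma$ is large enough, depending on $\gamma$, there is a quasiperiodic state with frequencies $\omega$ and $\omega/\sigma$.
\end{theorem}

\begin{proof}
(a) By \eqref{eq:rev} and uniqueness, a solution $P$ that vanishes at a multiple of $\pi$ is odd about that time. A swing of duration $N\pi$ between two such times therefore continues to a solution of period $2\pi N$. Thus $K(0,N\pi)=K(\pi,N\pi)=0$.

For odd $N$ both points are fixed by $M$, so $\det DM=1$ there. By \eqref{eq:K} and Cauchy's estimate,
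\[
K_\theta(\theta,N\pi)=\frac{8A}{N\pi}\cos\theta+O(N^{-2}).
\]
The trace of $DM^2$ is $(2+K_\theta)^2-2$, which has the stated form.

For even $N$, the map $M$ exchanges the two points. The sines in \eqref{eq:K} cancel to leading order, and $K_\theta=O(N^{-2})$. Up to $O(N^{-2})$, the two Jacobians are triangular with diagonals $(1,d_1)$ and $(1,d_2)$, where $d_1,d_2$ are their determinants. Since $d_1d_2=1$, their product has trace $2+O(N^{-2})$.

(b) We use Moser's twist theorem \cite[\S\S32--34]{SM} in the following form. Let $\alpha/2\pi$ be Diophantine. Suppose that a real analytic map has the intersection property and is close to $(\theta,y)\mapsto(\theta+\alpha+y,y)$ on $|\im\theta|<1$, $|y|<1$. Then it has an invariant curve on which it is conjugate to the rotation by $\alpha$. The required closeness depends only on the Diophantine constants.

By Lemma~\ref{le:map} this applies with $\alpha=\pi(\sigma-1)$ and $y=T-\pi\sigma$. Let $\xi$ be the conjugating angle, and let $Y(t,\xi)$ be the solution that leaves the corresponding left turning point. Then
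\[
Y(t+2\pi,\xi+2\pi)=Y(t,\xi)=Y(t,\xi+2\pi\sigma).
\]
So $Y$ is $2\pi$-periodic in each of the variables $t$ and $(t-\xi)/\sigma$.
\end{proof}

Part (a) agrees with the prominence of odd resonances reported in \cite{KimLee,GA}. The ratios in part (b) fill all but a fraction $4\gamma$ of each unit interval. Taking $\sigma$ close to $N+\frac12$, we see that invariant curves separate all consecutive high resonances. These resonances therefore do not overlap.

\section{Chaos for All Values of the Parameters}

By a \emph{horseshoe} we mean a compact hyperbolic set on which some iterate of the stroboscopic map, the map over one period of the drive, is conjugate to the full shift on two symbols.

\begin{theorem}\label{th:chaos}
Let $b=0$, and let $c,k,\omega>0$ and $F\ne0$ be arbitrary. For every sufficiently large odd $N$, the hyperbolic locked state of ratio $N$ has transverse homoclinic orbits. Near them there is a horseshoe, all of whose turning points satisfy
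\[
|x|=\frac c\omega\Big(\frac{\pi N}2+O(N^{-1/2})\Big).
\]
In particular, \eqref{eq:phys} has infinitely many disjoint compact invariant sets of positive topological entropy. It has no nonconstant real analytic first integral with the period of the drive.
\end{theorem}

The proof uses three lemmas. We continue the unstable curve into the complex domain. We then show that a certain limit equation has no solution in a half-plane. Finally we show that it would have one if the stable and unstable curves coincided for infinitely many $N$.

Let $N$ be large and odd. Put $\eta=T-N\pi$ and $K_N(\theta,\eta)=K(\theta,N\pi+\eta)$. We use the lift
\[
M(\theta,\eta)=(\theta+\eta+K_N,\;\eta+K_N),
\]
which has a saddle at the origin. Call its eigenvalues $e^{\pm h}$, with $h>0$, and let $\kappa=2\cosh h-2$. By the proof of Theorem~\ref{th:regular}, the linear part of $K_N$ at the origin is exactly $\kappa\theta$, and
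\[
h^2=\frac{8A}{\pi N}+O(N^{-2}).
\]
For $|\eta|<1$ and $J<\delta_1N$, equation \eqref{eq:K} becomes
\begin{equation}\label{eq:KN}
K_N=\frac{h^2}4\big[\sin(\theta+\eta+K_N)+2\sin\theta+\sin(\theta-\eta)\big]+O(h^4J).
\end{equation}
The bracket is $4\sin\theta+O(J|\eta|^2+J|K_N|)$. Hence $Q=K_N-\kappa\sin\theta$ satisfies
\begin{equation}\label{eq:Q1}
|Q|\le C\big(h^2J|\eta|^2+h^4J^2\big).
\end{equation}
Since $Q$ vanishes to second order at the origin, the Schwarz lemma also gives
\begin{equation}\label{eq:Q2}
|Q|\le Ch^4\max(|\theta|,|\eta|/h)^2\qquad\text{for }|\theta|\le1,\ |\eta|\le h .
\end{equation}

The local unstable curve is analytic, and $M$ can be linearized analytically along it. So it has a parametrization
\[
\Upsilon(s)=\big(\Theta(s),\,\Theta(s)-\Theta(s-h)\big),\qquad M\Upsilon(s)=\Upsilon(s+h),
\]
where $\Theta(s)=4e^s+O(e^{2s})$ is a real power series in $e^s$, convergent when $\re s$ is very negative. At this stage no uniformity in $N$ is claimed. With $\Delta f(s)=f(s+h)-2f(s)+f(s-h)$, we have
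\begin{equation}\label{eq:rec}
\Delta\Theta(s)=K_N(\Upsilon(s)).
\end{equation}

We compare $\Theta$ with the separatrix of the pendulum. On the strip $|\im s|<\pi/2$ put
\[
\Theta_0(s)=4\arctan e^s,\qquad g(s)=\frac1{\cosh s},\qquad w(s)=|g(s)|,\qquad \chi=\Theta-\Theta_0 .
\]
Then $\Theta_0'=2g$, $\cos\Theta_0=1-2g^2$ and $\Theta_0(s)+\Theta_0(-s)=2\pi$.

\begin{lemma}\label{le:outer}
There is a constant $R$ such that, for all large odd $N$, the solution $\Theta$ of \eqref{eq:rec} continues holomorphically to
\[
D=\{\re s<4h,\ |\im s|<\pi/2-Rh\}
\]
and satisfies $|\chi|\le Ch^2w^2$ there.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $R$, provided that $R$ is large.

\emph{Bounds on $w$.} We have $w^{-2}=\sinh^2(\re s)+\cos^2(\im s)$. So $hw\le2/R$ in the strip $|\im s|<\pi/2-Rh$. Since $|g'/g|\le1+w$, the function $w$ changes by at most a factor $2$ along any segment of length $5h$ in this strip. For $\re s\le0$ and $\tau\ge0$, the addition formula for $\sinh$ gives
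\[
w(s-\tau)\le\frac{w(s)}{\cosh\tau},\qquad w(s-\tau)^2\le\frac1{w(s)^{-2}+\tau^2}.
\]
It follows that for $s\in D$,
\begin{equation}\label{eq:sums}
h\sum_{j\ge0}w(s-jh)^n+\int_0^\infty w(s-\tau)^n\,d\tau\le
\begin{cases}Cw(s)^n,&1\le n\le5,\\ Cw(s)^{n-1},&2\le n\le5.\end{cases}
\end{equation}
In particular $|\Theta_0|\le Cw$. Also $J(\Theta_0)\le1+2|\cos\Theta_0|\le3+4w^2$.

\emph{The equation for $\chi$.} Let
\[
L\chi=\Delta\chi-\frac{\Delta g}g\,\chi,\qquad
\mathcal E=\kappa\sin\Theta_0-\Delta\Theta_0,\qquad
\mathcal F=\kappa\cos\Theta_0-\frac{\Delta g}g .
\]
Then \eqref{eq:rec} reads
\begin{equation}\label{eq:chi}
L\chi=\mathcal E+\mathcal F\chi+\kappa\big[\sin(\Theta_0+\chi)-\sin\Theta_0-\chi\cos\Theta_0\big]+Q(\Upsilon).
\end{equation}
The identity
\[
\frac{\Delta g}g=\frac{2+\kappa}{1+g^2\sinh^2h}-2
\]
gives $|\mathcal F|\le Ch^4(w^2+w^4)$. We have $\mathcal E'=2g\mathcal F$, and $\mathcal E\to0$ as $\re s\to-\infty$. So by \eqref{eq:sums} the same bound holds for $\mathcal E$.

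\emph{Induction.} Suppose that $\Theta$ is holomorphic and $|\chi|\le hw$ on $D\cap\{\re s<s_0\}$, where $s_0\le3h$. For each $N$ this holds when $s_0$ is very negative, because $\chi=O(e^{2s})$. On this set,
\[
|\Theta|\le Cw,\qquad|\Theta(s)-\Theta(s-h)|\le Chw,\qquad J(\Theta)\le C(1+w^2).
\]
Since $hw\le2/R$ and $h^{-2}\le CN$, the point $\Upsilon(s)$ lies in the domain of \eqref{eq:KN} when $R$ and $N$ are large. So \eqref{eq:rec} continues $\Theta$ to $\re s<s_0+h$.

Each term on the right of \eqref{eq:chi} is $O(h^4(w^2+w^4))$. For the term $Q$ we use \eqref{eq:Q2} when $Cw\le1$, and \eqref{eq:Q1} otherwise. The function $Z(s)=g(s)\chi(s+h)-g(s+h)\chi(s)$ satisfies
\[
Z(s)-Z(s-h)=g(s)L\chi(s),\qquad
\frac{\chi(s+h)}{g(s+h)}-\frac{\chi(s)}{g(s)}=\frac{Z(s)}{g(s)g(s+h)} .
\]
Both $Z$ and $\chi/g$ tend to $0$ as $\re s\to-\infty$. Summing the first identity with \eqref{eq:sums} gives $|Z|\le Ch^3(w^3+w^4)$. Summing the second then gives
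\[
|\chi(s+h)|\le C_1h^2w(s+h)^2\qquad(\re s<s_0),
\]
where $C_1$ does not depend on $N$, $R$ or $s_0$. If $R\ge2C_1$, the right side is at most $hw(s+h)$. So the hypothesis holds with $s_0+h$ in place of $s_0$, and finitely many steps cover $D$.
\end{proof}

The next lemma concerns the equation to which \eqref{eq:rec} reduces near the singularity $s=i\pi/2$. This equation contains neither $A$ nor $\mu$, which is why Theorem~\ref{th:chaos} has no exceptional parameters.

\begin{lemma}\label{le:inner}
There is no holomorphic function $\varphi$ on a half-plane $\re z>x_0>0$, with $|z|\,(\re z)\,|\varphi(z)|$ bounded, such that $u=\varphi-2\log z$ and $W=e^u$ satisfy
\begin{equation}\label{eq:inner}
u(z+i)-2u(z)+u(z-i)=-\tfrac12\big[W(z+i)+2W(z)+W(z-i)\big].
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\varphi$ exists; constants in this proof may depend on it. On $\re z\ge x_0+1$ we have $W=O(|z|^{-2})$ and, by Cauchy's estimate, $u'=O(|z|^{-1})$. By the Paley--Wiener theorem,
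\[
W(z)=\int_0^\infty e^{-z\zeta}a(\zeta)\,d\zeta,\qquad -u'(z)=\int_0^\infty e^{-z\zeta}U(\zeta)\,d\zeta ,
\]
where $a$ and $U$ are square integrable on bounded intervals. The function $a$ is continuous, because $W$ is integrable on vertical lines. We have $W-z^{-2}=O(|z|^{-3}/\re z)$, so inversion along the line $\re z=1/\zeta$ gives
\begin{equation}\label{eq:a0}
a(\zeta)=\zeta+O(\zeta^3)\qquad(\zeta\to0^+).
\end{equation}

Differentiating \eqref{eq:inner} and inverting the Laplace transform gives $(2\cos\zeta-2)U=-(1+\cos\zeta)\,\zeta a$. So, almost everywhere,
\[
U=ma,\qquad m(\zeta)=\frac\zeta2\cot^2\frac\zeta2\ge0 .
\]
The function $m$ has a double pole at $2\pi$, while $U$ is locally integrable and $a$ is continuous. Therefore
\begin{equation}\label{eq:a2pi}
a(2\pi)=0 .
\end{equation}
The identity $-W'=(-u')W$ becomes
\begin{equation}\label{eq:conv}
\zeta\,a(\zeta)=\int_0^\zeta m(\xi)\,a(\xi)\,a(\zeta-\xi)\,d\xi .
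\end{equation}
It holds for every $\zeta>0$, because both sides are continuous.

We next show that $a$ is real on $[0,2\pi]$. The imaginary part $d=\im a$ satisfies
\begin{equation}\label{eq:d}
\zeta\,d(\zeta)=\int_0^\zeta m(\xi)\big[d(\xi)\re a(\zeta-\xi)+d(\zeta-\xi)\re a(\xi)\big]\,d\xi .
\end{equation}
Choose $\zeta_0\in(0,\pi)$ such that $|a(\xi)|\le\frac54\xi$ on $(0,\zeta_0]$. On this interval $m(\xi)\le2/\xi$, and $B=\sup|d(\xi)|/\xi^3$ is finite by \eqref{eq:a0}. For $\zeta\le\zeta_0$, equation \eqref{eq:d} gives
\[
\zeta|d(\zeta)|\le\frac52B\int_0^\zeta\big[\xi^2(\zeta-\xi)+(\zeta-\xi)^3\big]\,d\xi=\frac56B\zeta^4 .
\]
Hence $B=0$. Now let $\zeta_0<\zeta_1<2\pi$. The function $m$ is bounded on $[\zeta_0,\zeta_1]$, and $ma$ is bounded on $(0,\zeta_1]$. So on $[\zeta_0,\zeta_1]$, equation \eqref{eq:d} bounds $|d(\zeta)|$ by a constant times $\int_0^\zeta|d|$. Gronwall's inequality gives $d=0$ there, and continuity gives $d(2\pi)=0$.

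By \eqref{eq:a0} and \eqref{eq:a2pi}, the real function $a$ has a first positive zero $\zeta_*\le2\pi$, and $a>0$ on $(0,\zeta_*)$. At $\zeta=\zeta_*$ the left side of \eqref{eq:conv} is zero and the right side is positive. This is a contradiction.
\end{proof}

We return to the real map. By Lemma~\ref{le:outer} and Cauchy's estimate, $\Theta'=2+O(h)$ on $[-3h,3h]$, and $\Theta(s_*)=\pi$ for some real $s_*=O(h^2)$. Near $\Upsilon(s_*)$, in the coordinates $(\theta,v)$, the unstable curve is therefore an analytic graph
\[
v=G(\theta-\pi).
\]
By \eqref{eq:rev}, the reflection $S(\theta,v)=(2\pi-\theta,v)$ satisfies $SM=M^{-1}S$. So $v=G(\pi-\theta)$ is part of the stable curve of the saddle at $\theta=2\pi$. On the cylinder, $\Upsilon(s_*)$ is a homoclinic point.

\begin{lemma}\label{le:split}
For all large odd $N$, the function $G$ is not even.
\end{lemma}

\begin{proof}
Fix a large constant $R_1\ge R+2$, and let $\Sigma$ be the strip $|\im s|<\pi/2-R_1h$. On the rectangle $\Sigma\cap\{|\re s|<2h\}$ we have $w\ge\frac12$. For $s$ in this rectangle and $|\lambda|\le h$, Lemma~\ref{le:outer} and Taylor's formula give
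\[
\Theta(s)+\Theta(\lambda-s)-2\pi=2g(s)\lambda+O\big(h^2w(s)^2\big).
\]
Since $hw\le2/R_1$, Rouch\'e's theorem shows that the left side has exactly one root $\lambda(s)$ in $|\lambda|<h$. This root is holomorphic in $s$ and real for real $s$. It satisfies $|\lambda(s)|\le Ch^2w(s)$ and $\lambda(s_*)=2s_*$.

Suppose that $G$ is even. Then $S\Upsilon(s)=\Upsilon(\lambda(s)-s)$ for real $s$ near $s_*$. Applying $M^{-1}$ gives
\[
S\Upsilon(s+h)=\Upsilon(\lambda(s)-s-h).
\]
By uniqueness of the root, $\lambda(s+h)=\lambda(s)$. By the identity theorem, $\lambda$ extends to an $h$-periodic holomorphic function on $\Sigma$, with
\[
|\lambda|<h,\qquad|\lambda(s)|\le\frac{Ch^2}{\cos(\im s)} .
\]
The formula $\Theta(s)=2\pi-\Theta(\lambda(s)-s)$, used for $\re s>-2h$, now continues $\Theta$ to all of $\Sigma$. For these $s$,
\[
\chi(s)=\Theta_0(s-\lambda(s))-\Theta_0(s)-\chi(\lambda(s)-s).
\]
Together with Lemma~\ref{le:outer} and the bound $w\le1/\cos(\im s)$, this gives
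\begin{equation}\label{eq:global}
|\chi(s)|\le\frac{Ch^2w(s)}{\cos(\im s)}\qquad\text{on all of }\Sigma .
\end{equation}

Assume that $G$ is even for infinitely many odd $N$, and put $s=i\pi/2-ihz$. As $h\to0$, the strips $\Sigma$ exhaust the half-plane $\re z>R_1$. The shifts $s\pm h$ become $z\pm i$, and
\[
\cosh s=\sin hz,\qquad\cos(\im s)=\sin(h\re z),\qquad e^{-i\Theta_0}=-\cot^2(hz/2).
\]
By \eqref{eq:global} and Montel's theorem, $-i\chi$ converges locally uniformly along a subsequence to a holomorphic function $\varphi$ with $|\varphi|\le C/(|z|\re z)$. Define $u$ and $W$ as in Lemma~\ref{le:inner}. Then, locally uniformly in $z$,
\[
-i\Delta\Theta\to u(z+i)-2u(z)+u(z-i),\qquad h^2\sin\Theta\to-2iW,\qquad h^4J(\Theta)\to0 .
\]
For $\im z<0$, that is for $\re s<0$, equations \eqref{eq:KN} and \eqref{eq:rec} give
\[
\Delta\Theta=\frac{h^2}4\big[\sin\Theta(s+h)+2\sin\Theta(s)+\sin\Theta(s-h)\big]+O\big(h^4J(\Theta)\big).
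\]
Multiplying by $-i$ and passing to the limit, we obtain \eqref{eq:inner} for $\im z<0$. By the identity theorem it holds on the whole half-plane. This contradicts Lemma~\ref{le:inner}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:chaos}]
By Lemma~\ref{le:split}, the odd analytic function $G(y)-G(-y)$ has a zero of finite odd order at $y=0$. So the stable and unstable curves cross at $\Upsilon(s_*)$. The passage from such a crossing to a transverse one is classical, and is due to Conley and to Churchill and Rod \cite{CR}. We include the short argument.

By Moser's theorem \cite{Moser}, an analytic area-preserving map has analytic coordinates near a saddle in which
\[
M(\xi_1,\xi_2)=\big(\Lambda(I)\,\xi_1,\;\xi_2/\Lambda(I)\big),\qquad I=\xi_1\xi_2 .
\]
Here $\Lambda(0)=e^h$. After changes of sign, a backward iterate of the homoclinic point lies on the positive $\xi_1$-axis and a forward iterate lies on the positive $\xi_2$-axis. The invariant curves cross the axes at these points with finite odd order. So the positive quadrant contains a stable arc $\xi_1=f_1(I)$ and an unstable arc $\xi_2=f_2(I)$, defined for small $I>0$. Each $f_j$ is a convergent power series in a root of $I$, with $f_j(0)>0$.

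The $n$th image of the unstable arc is $\xi_1=\Lambda(I)^nI/f_2(I)$, as long as it stays in the chart. It meets the stable arc when
\[
n=\nu(I):=\frac{\log\big(f_1(I)f_2(I)/I\big)}{\log\Lambda(I)} .
\]
At such a point the intermediate iterates do stay in the chart, since $\xi_1$ increases to $f_1(I)$ and $\xi_2$ decreases from $f_2(I)$. As $I\to0^+$ we have $\nu\to\infty$ and $I\nu'\to-1/h$. So for every large $n$ the equation has a simple root, which gives a transverse homoclinic point. For large $n$, its orbit stays as close as we wish to the closure of the orbit of $\Upsilon(s_*)$.

By Lemma~\ref{le:outer}, $\eta=O(h)$ on the backward orbit of $\Upsilon(s_*)$. Hence $v=\pi N/2+O(N^{-1/2})$ there. The forward orbit is its image under $S$, so it obeys the same bound.

The hyperbolic closed orbit of the flow thus has a transverse homoclinic orbit, and so does the corresponding periodic orbit of the stroboscopic map. The Smale--Birkhoff theorem \cite[\S6.5]{KH} gives a horseshoe in any neighbourhood of the closure of that homoclinic orbit. The amplitude bound shows that the horseshoes for different large $N$ are disjoint.

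Finally, a first integral is constant on the unstable curve. By the inclination lemma, this curve meets every short segment transverse to the local unstable curve in infinitely many points. An analytic integral is therefore constant on an open set, and hence everywhere.
\end{proof}

\section{Multi-stability under Weak Damping}

Weak dissipation commonly turns the elliptic islands of a conservative system into attractors \cite{FGHY}. Here Lemma~\ref{le:map} is uniform in the damping, so we can count them. For odd $N$, a fixed point of $M$ with $T=N\pi$ is a locked state of ratio $N$ with the symmetry $P(t+N\pi)=-P(t)$. Put
\[
b_N=\frac{24\,|F|\,\omega^2}{\pi^3kc\,N^3}.
\]

\begin{theorem}\label{th:multi}
Let $c,k,\omega>0$ and $F\neq0$. There are constants $N_0,C_0,C_2$ with the following properties.

(a) Let $N\ge N_0$ be odd. For $0<b\le(1-C_0/N)b_N$, the map $M$ of Lemma~\ref{le:map} has exactly two fixed points with $T=N\pi$. One is a saddle and the other is asymptotically stable. For $(1+C_0/N)b_N\le b\le2b_N$ it has none.

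(b) For every $b>0$, the number of coexisting periodic attractors of \eqref{eq:phys} is at least
\[
\frac1\pi\left(\frac{3|F|\omega^2}{kcb}\right)^{1/3}-C_2 .
\]

(c) For each $n$, at least $n$ disjoint horseshoes coexist with these attractors when $b$ is small enough.
\end{theorem}

\begin{proof}
(a) If $b\le2b_N$ then $\beta(N\pi)^3\le48A$, so Lemma~\ref{le:map} applies near $T=N\pi$. The fixed points are the zeros of
\[
\frac{N\pi}{8A}K(\theta,N\pi)=\sin\theta-\frac b{b_N}+O(1/N).
\]
This estimate is uniform in $b$ and holds for $|\im\theta|<1$. Hence it holds with two derivatives on the real circle. So the function has exactly two critical points. Its minimum is negative, and its maximum is $1-b/b_N+O(1/N)$. For large $C_0$, it has two simple zeros with opposite slopes in the first range of $b$, and no zero in the second.

The flow has divergence $-\beta$, and a fixed point corresponds to an orbit of period $2\pi N$. Liouville's formula and the inequality $1+K_T>0$ give $\det DM=e^{-\pi N\beta}\in(0,1)$. By \eqref{eq:DM}, the characteristic polynomial of $DM$ is positive at $-1$ and equals $-K_\theta$ at $1$. So both eigenvalues lie inside the unit circle at the zero with $K_\theta<0$. The other zero is a saddle.

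(b) Let $N_b=\pi^{-1}(24|F|\omega^2/kcb)^{1/3}$, so that $b/b_N=(N/N_b)^3$. If $\max(N_0,2C_0)\le N\le N_b-2C_0$, then
\[
\frac b{b_N}\le\frac N{N+2C_0}\le1-\frac{C_0}N .
\]
By (a), each odd $N$ in this range gives an attractor. These attractors have different minimal periods, and there are at least $N_b/2-C_2$ of them.

(c) Any $n$ of the horseshoes of Theorem~\ref{th:chaos} are compact hyperbolic sets. They therefore persist under a small change of the stroboscopic map.
\end{proof}

\section{Conclusion}

We have proved that the relativistic forced harmonic oscillator has no threshold for chaos. For any finite $c$ and any nonzero sinusoidal force, every sufficiently high odd resonance carries a horseshoe, and invariant curves separate these resonances from one another. The onset seen numerically as $c$ is lowered thus marks where chaos becomes visible in a chosen part of phase space. With damping, the symmetric locked state of odd ratio $N$ remains an attractor up to $b=b_N(1+O(1/N))$, so the number of attractors is unbounded as $b\to0$.

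The compactness argument gives no explicit value for the first chaotic resonance, and we do not estimate the area of the chaotic region. We have not treated chaos at the even resonances, or the relativistic H\'enon--Heiles system also considered in \cite{GA}.

\end{document}
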